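\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\der}{{\rm d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}
\title{Jacobi fields for rolling bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An and Nurowski identified the velocity space of two surfaces rolling without slipping or twisting with a twistor distribution. They also determined when it has symmetry $G_2$, assuming that one surface has a Killing vector and the other has constant curvature. Besides the curvature ratio $1:9$, there are exactly three surfaces of revolution, each rolling on a plane. We give a short proof of these theorems, with every calculation done by hand. Symmetry $G_2$ forces the Jacobi fields of the two surfaces to trace a twisted cubic along each pair of geodesics. This yields a single scalar equation, $\Delta\Psi=1-\Psi^2$, which we solve using Clairaut's integral. Neither the associated conformal structure nor a formula for Cartan's quartic is needed.
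\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We use the model of rolling due to Bryant and Hsu \cite{BH}. Let $(\Sigma_1,g_1)$ and $(\Sigma_2,g_2)$ be oriented Riemannian surfaces with Gaussian curvatures $\kappa$ and $\lambda$. A configuration is a triple $(x,\hat x,A)$, where $A:{\rm T}_x\Sigma_1\to{\rm T}_{\hat x}\Sigma_2$ is an orientation preserving isometry. These triples form a 5-manifold $C=C(\Sigma_1,\Sigma_2)$. A motion $(x(t),\hat x(t),A(t))$ has
\begin{itemize}
\item \emph{no slipping} if $A\dot x=\dot{\hat x}$;
\item \emph{no twisting} if $A$ sends parallel fields along $x(t)$ to parallel fields along $\hat x(t)$.
\end{itemize}
The velocities of motions with both properties form a rank two distribution $\cD_v$ on $C$. It is unchanged when both metrics are multiplied by the same constant.

It is convenient to work one dimension higher. On the unit tangent bundle $F_i$ of $\Sigma_i$ let $X_i$ generate the geodesic flow, let $V_i$ generate the rotation of the fibers, and put $H_i=[V_i,X_i]$. The structure equations of the surfaces read
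\begin{equation}\label{str}
[V_i,X_i]=H_i,\quad [V_i,H_i]=-X_i,\quad [X_1,H_1]=\kappa V_1,\quad [X_2,H_2]=\lambda V_2 .
\end{equation}
On $P=F_1\times F_2$ we set
$$X=X_1+X_2,\qquad H=H_1+H_2,\qquad V=V_1+V_2,\qquad \delta=\kappa-\lambda .$$
Let $\pi:P\to C$ send $(v_1,v_2)$ to the configuration with $Av_1=v_2$. Its fibers are the orbits of $V$.

\begin{proposition}\label{lift}
The vectors $\pi_*X$ and $\pi_*H$ span $\cD_v$, and $\bbR\,\pi_*X$ identifies $P$ with a double cover of the bundle of lines in $\cD_v$. The distribution $\cD_v$ has growth $(2,3,5)$ exactly where $\delta\ne0$.
\end{proposition}
\begin{proof}
The flow of $X$ parallel transports $v_1,v_2$ along the geodesics tangent to them. The flow of $H$ does the same along the perpendicular geodesics. Both motions have no slipping and no twisting, and $\pi_*X$ is the vector of $\cD_v$ lying over $v_1$. This proves the first sentence. The second follows from $[X,H]=\delta V_1+\lambda V$, $[X,V_1]=-H_1$ and $[H,V_1]=X_1$.
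\end{proof}

Our aim is to reprove the theorems of An and Nurowski \cite{AN} on $\cD_v$. Theorem \ref{twistor} is their twistor description of it. Theorems \ref{killing} and \ref{three} are their classification of the cases with symmetry $G_2$, and this is where the simplification lies. The classification will come from applying $\ad_X$ four times to $V$.

\section{Twistor space}

Let $M$ be an oriented 4-manifold with a metric of split signature. Its \emph{twistor bundle} $\bbT(M)$ is the circle bundle of selfdual totally null 2-planes. A curve in $\bbT(M)$ is horizontal if it is a parallel family of planes. The \emph{twistor distribution} $\cD$ is, at a point $\Pi\in\bbT(M)$, the horizontal lift of the plane $\Pi$. As in \cite{AN}, the Hodge star satisfies $*^2=1$, $*(e_1\wedge e_2)=e_3\wedge e_4$ and $*(e_1\wedge e_4)=-e_2\wedge e_3$ in a positive orthonormal frame of signature $(++--)$.

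\begin{theorem}\label{twistor}
Give $M=\Sigma_1\times\Sigma_2$ the product orientation and the metric $g_1\oplus(-g_2)$. Sending $A$ to its graph is a bundle isomorphism $C(\Sigma_1,\Sigma_2)\to\bbT(M)$ which carries $\cD_v$ to $\cD$.
\end{theorem}
\begin{proof}
A totally null 2-plane meets the definite subspace ${\rm T}_{\hat x}\Sigma_2$ only in $0$. So it is the graph of a linear map $A$, and a graph is totally null exactly when $A$ is an isometry. Choose positive orthonormal frames with $Ae_1=e_3$ and $Ae_2=\pm e_4$. The bivector $(e_1+e_3)\wedge(e_2\pm e_4)$ has $*$-eigenvalue $\pm1$, so the selfdual graphs are those for which $A$ preserves orientation.

Parallel transport in $M$ is the product of the parallel transports in the factors. Hence the graph of $A(t)$ is parallel exactly when there is no twisting. It contains the velocity $(\dot x,\dot{\hat x})$ exactly when there is no slipping.
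\end{proof}

From now on we write $\cD$ for $\cD_v$ and assume that $\delta$ vanishes nowhere.

\section{Flat distributions and Jacobi fields}

\subsection{The flat model}
We take the following facts from Cartan \cite{Cartan}. The local symmetry algebra of a $(2,3,5)$ distribution has dimension at most 14. The dimension is 14 exactly when the distribution is locally diffeomorphic to
$$\Span(\partial_x+p\partial_y+q\partial_p+\tfrac12q^2\partial_z,\ \partial_q),$$
and the algebra is then the split real form $\mathfrak g_2$. Such a distribution is said to be \emph{flat}, or to have \emph{local symmetry $G_2$}. Flatness is equivalent to the vanishing of a tensor, Cartan's quartic. We use this last fact only to know that a distribution which is flat on a dense open set is flat.

Frames with the same structure constants are locally diffeomorphic. Computing the brackets in the model, we see that a distribution is flat if and only if it has local generators $Y_1,Y_2$ such that
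\begin{equation}\label{flat}
\begin{gathered}
Y_1,\ Y_2,\ Y_3=[Y_1,Y_2],\ Y_4=[Y_1,Y_3],\ Y_5=[Y_2,Y_3]\ \text{ form a frame,}\\
\text{and $Y_4,Y_5$ commute with $Y_1,Y_2$.}
\end{gathered}
\end{equation}

\subsection{A necessary condition for flatness}
An orbit of $X$ is a pair of geodesics with a common arclength $t$. Along it $\kappa,\lambda,\delta$ are functions of $t$. Put $D=\der/\der t$ and
$$L=(D^2+\kappa)\,\delta^{-1}(D^2+\lambda).$$

\begin{lemma}\label{cubic}
If $\cD$ is flat, then locally on each orbit of $X$ there are a nowhere zero function $\nu$ and a parameter $\tau$ such that $\ker L=\nu^{-1}\Span(1,\tau,\tau^2,\tau^3)$.
\end{lemma}
\begin{proof}
Let $D$ act on vector fields as $\ad_X$. By \eqref{str}, $D^2V_1=-\kappa V_1$ and $D^2V_2=-\lambda V_2$. Thus $(D^2+\lambda)V=-\delta V_1$, and therefore $LV=0$. Also $V,DV,D^2V,D^3V$ span the same space as $V_1,V_2,H_1,H_2$, so they are independent modulo $X$.

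Now take generators as in \eqref{flat}. Exchanging $Y_1$ and $Y_2$ if necessary, we have near a given point of $P$ a fiber coordinate $\xi$ labelling the line $\bbR(Y_1+\xi Y_2)$. Put $\tilde X=Y_1+\xi Y_2$ and $\tilde V=\partial_\xi$. Repeated application of $\ad_{\tilde X}$ gives
\begin{equation}\label{chain}
\tilde V\mapsto -Y_2\mapsto -Y_3\mapsto -(Y_4+\xi Y_5)\mapsto0 .
\end{equation}
By Proposition \ref{lift}, $\tilde V=\nu V$ and $\tilde X=fX+hV$, with $\nu$ and $f$ nowhere zero.

We claim that $h=0$. Let $\cE$ be spanned by the brackets of length at most four of sections of $\Span(X,V)=\Span(\tilde X,\tilde V)$. Computing with each pair of generators,
$$\cE=\Span(X,V_1,V_2,H_1,H_2)=\Span(\tilde V,Y_1,Y_2,Y_3,Y_4+\xi Y_5).$$
The second description shows that $[\tilde X,\cE]\subset\cE$. The first shows that $X_1\notin\cE$ and $[\tilde X,H_1]\equiv-hX_1$ modulo $\cE$. So $h=0$.

Modulo $X$ we have $\ad_{fX}=fD$, so by \eqref{chain} the operator $(fD)^4\circ\nu$ annihilates $V$ modulo $X$. So does $L$. No nonzero operator of order less than four does, hence the two operators are proportional. Take $\der\tau=\der t/f$.
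\end{proof}

\begin{remark}
The kernel of $L$ is the sum of the solution spaces of the Jacobi equations $\ddot y+\kappa y=0$ and $\ddot y+\lambda y=0$. So the lemma says that these four solutions trace a twisted cubic in $\bbR{\rm P}^3$. For spheres with radii in the ratio $3:1$ they are $\cos t,\sin t,\cos3t,\sin3t$, the cubic forms in $\cos t,\sin t$.
\end{remark}

To turn the lemma into an equation, define along the orbit
\begin{equation}\label{defs}
\begin{gathered}
\mu=|\delta|^{1/4},\qquad \der u=\mu^2\der t,\qquad \sigma=\operatorname{sign}\delta,\qquad\Delta=\sigma\,\partial_u^2,\\
\Psi=\frac45\,\frac{\kappa+\lambda}{\kappa-\lambda}-\frac85\,\frac{\Delta\mu}{\mu}.
\end{gathered}
\end{equation}

\begin{proposition}\label{crit}
If $\cD$ is flat, then along every orbit of $X$
\begin{equation}\label{key}
\boxed{\Delta\Psi=1-\Psi^2.}
\end{equation}
\end{proposition}
\begin{proof}
Put $q=\sigma\Psi/8$. Since $D^2=\mu^3(\partial_u^2-\mu_{uu}/\mu)\,\mu$ as operators,
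$$D^2+\kappa=\mu^3(\partial_u^2+5q+\tfrac\sigma2)\,\mu,\qquad D^2+\lambda=\mu^3(\partial_u^2+5q-\tfrac\sigma2)\,\mu .$$
Hence $L=\sigma\mu^3L_0\,\mu$, where
$$L_0=(\partial_u^2+5q)^2-\tfrac14=\partial_u^4+10q\,\partial_u^2+10q_u\partial_u+5q_{uu}+25q^2-\tfrac14 .$$
By Lemma \ref{cubic}, $\ker L_0$ consists of the cubic forms in $\psi_1=(\mu/\nu)^{1/3}$ and $\psi_2=\tau\psi_1$. The Wronskian of the four cubic monomials is $12(\psi_1^2\tau_u)^6$. It is constant, because $L_0$ has no third order term. So the Wronskian $\psi_1^2\tau_u$ of $\psi_1,\psi_2$ is a nonzero constant, and $\psi_1,\psi_2$ solve an equation $\psi_{uu}+k\psi=0$.

For any solution $\psi$, the cube $y=\psi^3$ satisfies
$$y_{uu}+3ky=6\psi\psi_u^2,\qquad (6\psi\psi_u^2)_u+4ky_u=6\psi_u^3,\qquad (6\psi_u^3)_u=-3k\,(6\psi\psi_u^2).$$
Together these say that $y$ is annihilated by
$$\partial_u^4+10k\,\partial_u^2+10k_u\partial_u+3k_{uu}+9k^2 .$$
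Cubes span the cubic forms, so this operator equals $L_0$. Thus $k=q$ and $2q_{uu}+16q^2=\frac14$, which is \eqref{key}.
\end{proof}

\section{Surfaces whose twistor distribution has $G_2$ symmetry}

\subsection{The problem}
Two spheres with radii in the ratio $1:3$ have flat $\cD$. This observation is attributed to Bryant, and several proofs are available \cite{Agr,BaH,BM,Eri,The,Z1}. An and Nurowski asked which other pairs of surfaces have flat $\cD$. They answered the question when $\Sigma_1$ has a Killing vector and $\lambda$ is constant \cite[\S\S4.3--4.4]{AN}. Their proof constructs a conformal metric on $C$ and extracts Cartan's quartic from its Weyl tensor. It then eliminates derivatives among three long differential equations, and much of the calculation is not displayed.

Randall \cite{Ran} later found coordinates which take their examples to the flat model. This gives a direct proof that the examples are flat, but not that there are no others. For that half we know of no proof besides the original one. We now derive it from \eqref{key}.

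\subsection{A surface with a Killing vector on a surface of constant curvature}
Near a point where a Killing vector $K$ of $\Sigma_1$ is nonzero there are coordinates in which $K=\partial_\varphi$ and
\begin{equation}\label{rev}
g_1=\der r^2+\rho(r)^2\der\varphi^2,\qquad \rho>0,\qquad \kappa=-\rho_{rr}/\rho ,
\end{equation}
with $r$ ranging over an interval. If $\Sigma_1$ is connected and $K\not\equiv0$, such points are dense.

\begin{theorem}\label{killing}
Let $\Sigma_1$ be connected, with a Killing vector $K\not\equiv0$, and let $\lambda$ be constant. If $\cD$ has local symmetry $G_2$, then
$$(9\kappa-\lambda)(\kappa-9\lambda)\lambda=0 .$$
More precisely, if $\lambda\ne0$, then $\kappa\equiv9\lambda$ or $\kappa\equiv\lambda/9$. If $\lambda=0$, then in each chart \eqref{rev} there is a constant $\alpha\neq0$ such that
\begin{equation}\label{first}
\boxed{\kappa=2\alpha\rho_r^3 .}
\end{equation}
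\end{theorem}
\begin{proof}
Since $\lambda$ is constant, \eqref{key} is an equation along the geodesics of $\Sigma_1$. On an open set where $\kappa$ is constant it reads $\Psi^2=1$, that is,
\begin{equation}\label{nine}
25(\kappa-\lambda)^2-16(\kappa+\lambda)^2=(9\kappa-\lambda)(\kappa-9\lambda)=0 .
\end{equation}
As $\kappa\ne\lambda$, this excludes $\kappa=0$ on an open set. So $\rho_r\neq0$ on a dense set. We work on a maximal interval $J$ on which $\rho_r\ne0$.

\smallskip
\emph{Step 1: the equation along a geodesic.}
Define $s$ by $\der s=\frac{\delta\rho}{2\rho_r}\der r$, and let a prime denote $\der/\der s$. Put
$$\ell=\lambda/\delta,\qquad w=\mu'/\mu,\qquad c=4(1+\ell+w).$$
Then
\begin{equation}\label{logs}
\delta'=4w\delta,\qquad \ell'=-4w\ell,\qquad (\rho_r)'=-2(1+\ell)\rho_r,\qquad (\rho^2)'=4\rho_r^2/\delta .
\end{equation}
Take a geodesic arc with $\dot r\neq0$ and use $s$ as its parameter. By Clairaut's relation, $\rho^2\dot r^2=\rho^2-m$ with $m$ constant. So the function
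$$N=\sigma s_u^2=\frac{\dot s^2}{\delta}=\frac{\delta(\rho^2-m)}{4\rho_r^2}$$
satisfies $N'=1+cN$, by \eqref{logs}. Consequently
\begin{equation}\label{Delta}
\Delta f=Nf''+\tfrac12(1+cN)f'
\end{equation}
for every function $f$ on the arc. Taking $f=\mu$ in \eqref{Delta}, we find from \eqref{defs} that $\Psi=a+bN$, where
\begin{equation}\label{ab}
5a=4+8\ell-4w,\qquad 5b=-8w'-8w^2-4cw .
\end{equation}
The functions $a,b,c,w$ depend on $s$ only, and not on the geodesic. Abbreviate
$$S=1-a^2,\qquad T=3a-4 .$$
The first equation of \eqref{ab} gives $8\ell=5a-4+4w$. Inserting this into the definition of $c$ and into $\ell'=-4w\ell$, and then using the second equation of \eqref{ab}, we get
\begin{equation}\label{ids}
c=2+\tfrac52a+6w,\qquad w'=-\tfrac54a'-w(5a-4+4w),\qquad b=2a'+2wT .
\end{equation}

\smallskip
\emph{Step 2: two coefficients of \eqref{key}.}
With $n=a'+b$ we have $\Psi'=n+(b'+cb)N$, and \eqref{Delta} gives
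$$2\Delta\Psi=n+\big(2n'+cn+3b'+3cb\big)N+(\cdots)N^2 .$$
This must equal $2(1-\Psi^2)=2S-4abN-2b^2N^2$. At a given point, $N$ takes infinitely many values as the direction of the geodesic varies. We may therefore compare coefficients.

The constant terms give $a'+b=2S$. Since $b=2a'+2wT$, this means
\begin{equation}\label{aprime}
a'=\tfrac23(S-wT),\qquad 3b=4S+2wT .
\end{equation}
As $n=2S$ and $n'=-4aa'$, the linear terms give $3b'+c(3b+2S)+4a(b-2a')=0$. We halve this equation and substitute from \eqref{ids} and \eqref{aprime}:
\begin{align*}
0&=(2S+wT)'+c(3S+wT)+4awT\\
&=\big(3w-\tfrac{31}4a+5\big)a'+wT\big(6+\tfrac32a+2w\big)+3cS\\
&=S\big(20w+\tfrac73a+\tfrac{28}3\big)+wT\big(\tfrac{20}3a+\tfrac83\big)\\
&=\tfrac73\big(S(a+4)-4w(2a-1)\big).
\end{align*}
Thus
\begin{equation}\label{curve}
4w(2a-1)=(1-a^2)(a+4).
\end{equation}

\smallskip
\emph{Step 3: $a$ is constant.}
The right side of \eqref{curve} is nonzero at $a=\frac12$. So $a$ never equals $\frac12$, and $w=R(a)$ for a rational function $R$ with a simple pole at $\frac12$. By \eqref{aprime}, the formula for $w'$ in \eqref{ids} becomes
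$$\tfrac23\Big(\frac{\der R}{\der a}+\tfrac54\Big)(S-RT)+R\,(5a-4+4R)=0 .$$
At $a=\frac12$, where $T\neq0$, the first summand has a triple pole and the second a double pole. So the left side is a nonzero rational function of $a$, and it has finitely many zeros. By continuity $a$ is constant on $J$. Hence so are $w$ and $\ell$, and \eqref{logs} gives $w\ell=0$.

\smallskip
\emph{Step 4: the two cases.}
If $\lambda\neq0$, then $w=0$. So $\kappa$ is constant on $J$ and \eqref{nine} applies. Thus $\kappa\in\{9\lambda,\lambda/9\}$ on a dense subset of $\Sigma_1$, and $\kappa$ is constant by connectedness.

If $\lambda=0$, then \eqref{nine} excludes $w=0$. We have $w=1-\frac54a$ by \eqref{ab} and $S=wT$ by \eqref{aprime}. Dividing \eqref{curve} by $w$ gives $4(2a-1)=(3a-4)(a+4)$, that is, $a=\pm2$. Only $a=2$, $w=-\frac32$ satisfies $S=wT$. Now \eqref{logs} reads $\kappa'=-6\kappa$ and $(\rho_r)'=-2\rho_r$, which gives \eqref{first} on $J$. Since $\kappa$ vanishes nowhere, \eqref{first} prevents $\rho_r$ from vanishing at an endpoint of $J$ inside the chart. So $J$ is the whole range of $r$.
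\end{proof}

For completeness we include the known converse for $\lambda\neq0$. It is not used elsewhere in the paper.

\begin{corollary}\label{const}
For constant curvatures $\kappa\neq\lambda$, the distribution $\cD$ has local symmetry $G_2$ if and only if their ratio is $1:9$ or $9:1$.
\end{corollary}
\begin{proof}
Necessity is \eqref{nine}. For the converse we may assume $\kappa=9\lambda\ne0$. The fields $X,V$ generate the 6-dimensional Lie algebra $\mathfrak l$ spanned by the frame $X_i,H_i,V_i$, and
$$\ad_V^2X=-X,\qquad(\ad_X^2+9\lambda)(\ad_X^2+\lambda)V=0 .$$
Let $e_i,f_i$ be Chevalley generators of $\mathfrak g_2$, with $e_1$ short. By Serre's theorem \cite[Ch.~VI]{Serre}, the 6-dimensional subalgebra generated by $e_1,e_2$ has the presentation $\ad_{e_2}^2e_1=\ad_{e_1}^4e_2=0$. These are the leading terms of our two relations. Filtering by bracket length, we see that our relations define a Lie algebra of dimension at most 6. They are therefore a presentation of $\mathfrak l$.

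The elements $e_1-\lambda f_1$ and $e_2-f_2$ satisfy the same relations. Indeed, $e_1,f_1$ lie in 2-dimensional modules of the second $\mathfrak{sl}_2$, on which $e_2-f_2$ has square $-1$. Likewise $e_2,f_2$ lie in 4-dimensional irreducible modules of the first, on which $e_1-\lambda f_1$ has eigenvalues $\pm\sqrt{-\lambda}$, $\pm3\sqrt{-\lambda}$.

So $\mathfrak l$ maps to $\mathfrak g_2$. Comparing terms of top height, its image is a complement to the Borel subalgebra $\mathfrak b$ containing $f_1,f_2$. Now $P$ is locally a Lie group with algebra $\mathfrak l$, and the orbit map identifies it locally with $G_2/B$. Under this identification $\bbR X$ and $\bbR V$ become the invariant line fields given by $e_1$ and $e_2$ modulo $\mathfrak b$. The action of $\mathfrak g_2$ thus preserves $\bbR V$ and $\Span(V,X,H)$. It descends to a nonzero, hence faithful, local action on $C$ preserving $\cD$. By Cartan's theorem $\cD$ is flat.
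\end{proof}

\subsection{Surfaces of revolution rolling on the plane}

\begin{theorem}\label{three}
Let $\Sigma_1$ be connected, with a Killing vector $K\not\equiv0$ and nowhere zero curvature, and let $\Sigma_2$ be a plane. Then $\cD$ has local symmetry $G_2$ if and only if, away from the zeros of $K$, the metric $g_1$ is locally homothetic to one of
\begin{equation}\label{metrics}
\boxed{(\rho^2+\epsilon)^2\der\rho^2+\rho^2\der\varphi^2,\qquad\epsilon=0,\pm1,}
\end{equation}
where $\rho>0$ and $\rho^2+\epsilon\neq0$. These three metrics have curvature $2(\rho^2+\epsilon)^{-3}$, and no two of them are locally homothetic.
\end{theorem}
\begin{proof}
Suppose that $\cD$ is flat. By \eqref{first}, $\rho$ can be used as a coordinate, and
$$\frac{\der^2r}{\der\rho^2}=-\frac{\rho_{rr}}{\rho_r^3}=\frac{\kappa\rho}{\rho_r^3}=2\alpha\rho .$$
So $\der r=(\alpha\rho^2+\beta)\der\rho$ with $\beta$ constant. Choose $k>0$ and $\epsilon\in\{0,\pm1\}$ with $\beta=\alpha k^2\epsilon$. In the coordinates $\rho/k$ and $\varphi/(\alpha k^2)$, the metric $g_1$ is $\alpha^2k^6$ times \eqref{metrics}. The same displayed identity, with $\der r=(\rho^2+\epsilon)\der\rho$, gives the curvature of \eqref{metrics}.

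For the converse it suffices to treat \eqref{metrics}, because flatness survives rescaling and extends from a dense open set. We use the coordinates of \cite{Ran}, put in complex form. Let $h=\rho^2+\epsilon$. Choose the sign of $\varphi$ so that the coframe $(h\,\der\rho,\rho\,\der\varphi)$ is positive, and let $(e_1,e_2)$ be its dual. Then $\nabla e_1=h^{-1}\der\varphi\otimes e_2$. Let $Z$ be a complex coordinate on the plane, and write $Ae_1={\rm e}^{i\theta}$ and $\zeta=\rho\,{\rm e}^{i\theta}=p+iq$. No twisting and no slipping mean
$$\der\varphi=h\,\der\theta,\qquad \der Z={\rm e}^{i\theta}(h\,\der\rho+i\rho\,\der\varphi)=h\,\der\zeta .$$
In terms of $\chi=\varphi-\epsilon\theta$ and $W_1+iW_2=Z-\epsilon\zeta$, the constant $\epsilon$ disappears:
$$\der\chi=p\,\der q-q\,\der p,\qquad \der W_1=(p^2+q^2)\der p,\qquad\der W_2=(p^2+q^2)\der q .$$
So in the coordinates $(p,q,\chi,W_1,W_2)$ the distribution $\cD$ is spanned by
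$$Y_1=\partial_p-q\partial_\chi+(p^2+q^2)\partial_{W_1},\qquad Y_2=\partial_q+p\partial_\chi+(p^2+q^2)\partial_{W_2}.$$
Here $Y_3=2(\partial_\chi-q\partial_{W_1}+p\partial_{W_2})$, $Y_4=2\partial_{W_2}$ and $Y_5=-2\partial_{W_1}$. Thus \eqref{flat} holds.

Finally, a Killing vector of \eqref{metrics} is tangent to the level curves of $\kappa$, so it is a constant multiple of $\partial_\varphi$. A homothety between two of the metrics therefore multiplies $\rho^2=|\partial_\varphi|^2$ by a positive constant. It also multiplies $\rho^2+\epsilon=(2/\kappa)^{1/3}$ by a constant. The two constants must agree, so the sign of $\epsilon$ is preserved.
\end{proof}

\begin{remark}
Proposition \ref{crit} holds for any two surfaces with $\kappa\neq\lambda$. We make no claim here about the classification of flat $\cD$ in that generality.
\end{remark}

\section{Acknowledgments}
The results reproved here are those of An and Nurowski \cite{AN}, who credit Eastwood with the use of the graph of $A$ in Theorem \ref{twistor}.

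Attaching a curve in projective space to each abnormal curve of a distribution is an idea from the work of Zelenko \cite{Z1,Z2} and of Doubrov and Zelenko \cite{DZ}. The fundamental invariant of this curve is Cartan's quartic \cite{Z2}, and \cite{Z1} applies the method to rolling spheres. Lemma \ref{cubic} is an elementary special case of that theory, proved here directly. The Liouville substitution and the symmetric cube in Proposition \ref{crit} are classical; see \cite{Wil}. The proof of Corollary \ref{const} combines the comparison of $\mathfrak l$ with a subalgebra of $\mathfrak g_2$, as in \cite{BM}, with a presentation of the type studied by Berman \cite{Ber}. The flattening coordinates in Theorem \ref{three} are Randall's \cite{Ran}, up to a polynomial change of variables.

What we add is the reduction of the rolling problem, through the factored operator $L$, to equation \eqref{key}, and the solution of that equation in Theorem \ref{killing}.

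\end{document}
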